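# A Short Proof of the Low SNR Capacity Formula for Fading Channels with Peak and Average Power Constraints

Claude

*Autonomous unpublished manuscript*

### Abstract

Sethuraman and Hajek determined the low SNR behavior of the capacity of a time-correlated Rayleigh fading channel, without channel state information, at a fixed peak to average power ratio. A short, self-contained proof of their formula is given. The upper bound is one application of Jensen's inequality to a randomly chosen eigenvalue of the received signal covariance. It has no error term, so the asymptote bounds the capacity at every SNR. The lower bound is one application of Fatou's lemma. Neither prediction theory nor an expansion theorem for mutual information is needed.

## I. INTRODUCTION

A discrete-time channel with stationary Rayleigh fading is studied, in which the realization of the fading is unknown at both ends. The peak power is limited to $\rho$ and the average power to $\rho/\beta$. The main result of Sethuraman and Hajek [1, Prop. 4.1] is that the capacity, divided by $\rho^2$, has an explicit limit as $\rho\to0$. The case $\beta=1$ was obtained at the same time by Lapidoth and Wang [2]. The joint paper [3] presents these results together with extensions to multiple antennas and delay spread.

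In these works the upper bound rests on prediction. In [1, 2], the mutual information is split by the chain rule, and each term is bounded using the smallest error in predicting the fading from its noisy past. That error is evaluated by the Kolmogorov–Szegő formula, and the resulting spectral integral is expanded in $\rho$. The lower bound rests on a second-order expansion of mutual information, of the kind established in [4, 5]. Such an expansion requires a remainder to be controlled under an integral over the output space.

Both ingredients are removed here. For the upper bound, the information per symbol is shown to be at most $\rho^2/2$ times the variance of a random eigenvalue, and this variance is read off from two traces. For the lower bound, the mutual information is written as the integral of a nonnegative function, so that only the pointwise limit of that function is required.

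Several ideas are borrowed. The on-off input with random phases is that of [1, 2], and its binary form and the use of independent blocks follow [2]. The closest precursor of the upper bound is the fourth-moment, or "fourthegy," bound of Médard and Gallager [6] and Subramanian and Hajek [7]. It is applied to peak constraints in [8], where it gives the first term on the right side of (12) below but not the negative second term, which tightness requires. The form of Jensen's inequality that supplies this term goes back to Hölder (see [9, Ch. 6]). Bounding a divergence from below by Fatou's lemma is a standard device (see [10, Ch. 2]). The contribution is the observation that these two elementary tools suffice for the whole theorem.

Section II contains the model and a lemma on finite input alphabets. The upper bound is derived in Section III, and the capacity formula in Section IV. Section V mentions further questions. The two lemmas are proved in the appendices.

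## II. PRELIMINARIES

The channel is

$$Y_k=\sqrt{\rho}\,Z_kH_k+W_k,\qquad k\in\mathbb Z, \tag{1}$$

where the input $Z$, the fading $H$ and the noise $W$ are independent. The processes $H$ and $W$ are proper complex normal (PCN), with mean zero and variance one. The noise is i.i.d., and the fading is stationary with autocorrelation $R_H(k)=E[H_{j+k}H_j^*]$. As in [1], it is assumed that

$$\lambda_\infty=\sum_{k=-\infty}^{\infty}|R_H(k)|^2<\infty. \tag{2}$$

For a peak to average ratio $\beta\ge1$, an input is called admissible if, for every $k$,

$$|Z_k|^2\le1\quad\text{and}\quad E[|Z_k|^2]\le\frac1\beta. \tag{3}$$

The capacity, in nats per symbol, is $C(\rho,\beta)=\lim_{n\to\infty}C_n(\rho,\beta)$, where

$$C_n(\rho,\beta)=\frac1n\sup I(Z_1^n;Y_1^n) \tag{4}$$

and the supremum is over admissible inputs.

If independent inputs $Z'$ and $Z''$ are sent in consecutive blocks, with outputs $Y'$ and $Y''$, then

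$$I(Z',Z'';Y',Y'')=I(Z';Y',Y'')+I(Z'';Y',Y'',Z')\ge I(Z';Y')+I(Z'';Y'').$$

By stationarity, $nC_n$ is therefore superadditive. So, by Fekete's lemma, the limit defining the capacity exists and

$$C(\rho,\beta)=\sup_n C_n(\rho,\beta). \tag{5}$$

From now on, $Z$, $Y$ and $W$ denote column vectors of length $n$, and $I_n$ is the identity matrix. Given $Z=z$, the output is PCN with mean zero and covariance $I_n+\rho K_z$. Here $K_z$ is the covariance matrix of $(z_1H_1,\dots,z_nH_n)$, with entries $z_iz_j^*R_H(i-j)$. In particular, $K_z$ is positive semidefinite, and

$$\operatorname{Tr}(K_z)=\sum_i|z_i|^2,\qquad \operatorname{Tr}(K_z^2)=\sum_{i,j}|z_i|^2|z_j|^2|R_H(i-j)|^2. \tag{6}$$

*Lemma 2.1:* Fix $n$. Let $Z$ take finitely many values, with a distribution that does not depend on $\rho$, and let $\bar K=E[K_Z]$. Then

$$\liminf_{\rho\to0}\frac{I(Z;Y)}{\rho^2}\ge\frac12\left(E[\operatorname{Tr}(K_Z^2)]-\operatorname{Tr}(\bar K^2)\right). \tag{7}$$

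This is one direction of the expansion in [1, Lemma 2.1], for finite alphabets, and it is all that will be needed. A direct proof appears in Appendix I.

## III. UPPER BOUND

Define

$$f(\beta)=\frac12\max_{0\le a\le1/\beta}\left(a\lambda_\infty-a^2\right). \tag{8}$$

*Proposition 3.1:* For every $\rho>0$ and $\beta\ge1$,

$$C(\rho,\beta)\le f(\beta)\,\rho^2. \tag{9}$$

*Proof:* The function $\psi(x)=\log(1+x)+x^2/2$ is convex on $[0,\infty)$, since $\psi''(x)=1-(1+x)^{-2}\ge0$. For a bounded random variable $T\ge0$, Jensen's inequality $\psi(E[T])\le E[\psi(T)]$ reads

$$\log(1+E[T])-E[\log(1+T)]\le\tfrac12\operatorname{Var}(T). \tag{10}$$

Let $Z$ be any admissible input of length $n$, and let $a=\frac1n\sum_iE[|Z_i|^2]\le1/\beta$. Given $Z$, let $\Lambda$ be chosen uniformly among the $n$ eigenvalues of $K_Z$, counted with multiplicity. By (6) and the peak constraint $|Z_j|^2\le1$,

$$E[\Lambda]=\frac1nE[\operatorname{Tr}(K_Z)]=a,\qquad E[\Lambda^2]=\frac1nE[\operatorname{Tr}(K_Z^2)]\le a\lambda_\infty. \tag{11}$$

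The output has total power $n(1+\rho a)$, and an i.i.d. PCN vector has the largest entropy for a given total power. Also, $Y$ is PCN given $Z$. Hence

$$h(Y)\le n\log(\pi e)+n\log(1+\rho a),$$

$$h(Y|Z)=E\big[\log\det\big(\pi e(I_n+\rho K_Z)\big)\big]=n\log(\pi e)+nE[\log(1+\rho\Lambda)].$$

Subtracting, and applying (10) with $T=\rho\Lambda$, gives

$$\frac1nI(Z;Y)\le\frac{\rho^2}{2}\operatorname{Var}(\Lambda)\le\frac{\rho^2}{2}\left(a\lambda_\infty-a^2\right). \tag{12}$$

The right side is at most $f(\beta)\rho^2$ for every $n$ and every admissible $Z$. ∎

## IV. CAPACITY ASYMPTOTE AT LOW SNR

*Proposition 4.1 (Sethuraman and Hajek [1]):* For every $\beta\ge1$,

$$\lim_{\rho\to0}\frac{C(\rho,\beta)}{\rho^2}=f(\beta)=\begin{cases}\dfrac{\lambda_\infty^2}{8}&\text{if }\dfrac{\lambda_\infty}{2}\le\dfrac1\beta,\\[2ex]\dfrac{\lambda_\infty}{2\beta}-\dfrac1{2\beta^2}&\text{if }\dfrac{\lambda_\infty}{2}\ge\dfrac1\beta.\end{cases} \tag{13}$$

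*Proof:* The maximum in (8) occurs at $a=\min(\lambda_\infty/2,\,1/\beta)$, which gives the second equality. The first equality follows from Proposition 3.1 and the next lemma.

*Lemma 4.1:* For every $a\in[0,1/\beta]$,

$$\liminf_{\rho\to0}\frac{C(\rho,\beta)}{\rho^2}\ge\frac12\left(a\lambda_\infty-a^2\right). \tag{14}$$

The lemma is obtained in Appendix II by evaluating (7) for an on-off input. ∎

Three remarks relate this to [1]. None is used in the proof.

First, the statement in [1] is printed with "$\beta>0$," although the model there requires $\beta\ge1$. For $\beta<1$ the average constraint is inactive, so the limit is $f(1)$.

Second, the upper bound uses the average constraint only through the block average $a$. So (9) and (13) also hold when the average power is constrained over the block rather than at each time. The proof of Lemma 4.1 does not use (2), and it shows that $C(\rho,\beta)/\rho^2\to\infty$ when $\lambda_\infty=\infty$.

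Third, (9) does not improve on the finite SNR bound of [1, Prop. 3.1], which is bypassed here. That bound is

$$U(\rho,\beta)=\max_{0\le a\le1/\beta}\left\{\log(1+\rho a)-a\int_0^{2\pi}\log(1+\rho S_H(\omega))\frac{d\omega}{2\pi}\right\},$$

where $S_H$ is the spectral density of $H$. Take $T=\rho VS_H(\omega)$ in (10), with $\omega$ uniform on $[0,2\pi]$ and $V$ an independent Bernoulli variable of mean $a$. (Inequality (10) needs only $E[T^2]<\infty$.) Parseval's identity then gives $U(\rho,\beta)\le f(\beta)\rho^2$. Given the bound $C\le U$, the asymptotic tightness of $U$ thus follows as well, without any expansion.

## V. FUTURE DIRECTIONS

The proof of Lemma 2.1, and that of the first inequality in (12), use only that the output is conditionally PCN with mean zero and covariance $I_n+\rho K_z$. Rayleigh channels with several antennas or with delay spread have this form too. It would be interesting to know how far the method reaches for such channels, beyond the separable cases solved in [3].

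Fatou's lemma gives no rate of convergence. Another question is how the nonnegative gap $f(\beta)\rho^2-C(\rho,\beta)$ depends on the decay of $R_H$.

## APPENDIX I
## PROOF OF LEMMA 2.1

The density of $Y$ given $Z=z$ is

$$p_z(y)=\frac{\exp\left(-y^\dagger(I_n+\rho K_z)^{-1}y\right)}{\pi^n\det(I_n+\rho K_z)},$$

and the density of $Y$ is the finite sum $p=\sum_zP(z)p_z$, where $P$ is the distribution of $Z$. Let $\phi(t)=t\log t-t+1$. Then $\phi\ge0$, and $\phi(1+u)=u^2/2+O(u^3)$ as $u\to0$. Since $p_z$ and $p$ both integrate to one,

$$I(Z;Y)=\sum_zP(z)\int p(y)\,\phi\!\left(\frac{p_z(y)}{p(y)}\right)dy. \tag{15}$$

Fix $y$, and let $g$ be the density of $W$. As $\rho\to0$, one has $(I_n+\rho K_z)^{-1}=I_n-\rho K_z+O(\rho^2)$ and $\det(I_n+\rho K_z)=1+\rho\operatorname{Tr}(K_z)+O(\rho^2)$. So

$$p_z(y)=g(y)\left[1+\rho\left(y^\dagger K_zy-\operatorname{Tr}(K_z)\right)+O(\rho^2)\right].$$

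Averaging over the finitely many values of $z$ gives the same formula for $p(y)$, with $\bar K$ in place of $K_z$. Hence, with $B_z=K_z-\bar K$,

$$\frac{p_z(y)}{p(y)}=1+\rho\left(y^\dagger B_zy-\operatorname{Tr}(B_z)\right)+O(\rho^2).$$

The integrand in (15), divided by $\rho^2$, is therefore nonnegative and converges at each $y$ to $\frac12g(y)\left(y^\dagger B_zy-\operatorname{Tr}(B_z)\right)^2$. Fatou's lemma, which needs no uniformity in $y$, gives

$$\liminf_{\rho\to0}\frac{I(Z;Y)}{\rho^2}\ge\frac12\sum_zP(z)\,E\left[\left(W^\dagger B_zW-\operatorname{Tr}(B_z)\right)^2\right]. \tag{16}$$

Let $b_1,\dots,b_n$ be the eigenvalues of the Hermitian matrix $B_z$. The distribution of $W$ is unitarily invariant, so $W^\dagger B_zW-\operatorname{Tr}(B_z)$ is distributed as $\sum_ib_i(|W_i|^2-1)$. The variables $|W_i|^2$ are independent, with mean one and variance one. The expectation in (16) thus equals $\sum_ib_i^2=\operatorname{Tr}(B_z^2)$. Finally, $E[\operatorname{Tr}(B_Z^2)]=E[\operatorname{Tr}(K_Z^2)]-\operatorname{Tr}(\bar K^2)$, which gives (7). ∎

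## APPENDIX II
## PROOF OF LEMMA 4.1

Fix $n$. Let $Z$ be the zero vector with probability $1-a$, and uniform on $\{-1,1\}^n$ otherwise. This input is admissible. Since $E[Z_iZ_j^*]$ equals $a$ for $i=j$ and zero otherwise, $\bar K=aI_n$. By (6),

$$E[\operatorname{Tr}(K_Z^2)]=a\sum_{i,j=1}^n|R_H(i-j)|^2=na\lambda_n,\qquad\text{where }\ \lambda_n=\sum_{|k|<n}\left(1-\frac{|k|}{n}\right)|R_H(k)|^2.$$

By (5), $C(\rho,\beta)\ge I(Z;Y)/n$ for every $\rho$. So Lemma 2.1 gives

$$\liminf_{\rho\to0}\frac{C(\rho,\beta)}{\rho^2}\ge\frac12\left(a\lambda_n-a^2\right).$$

The left side does not depend on $n$, and $\lambda_n\to\lambda_\infty$ by monotone convergence. This proves (14). ∎
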